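\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\FBL}{FBL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Subspaces without uo-bibasic sequences]
{Subspaces of Banach Lattices\\ without Uo-bibasic Sequences}
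\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach lattice, uo-convergence, bibasic sequence, free Banach lattice, K-convexity}
\subjclass[2020]{Primary: 46B42. Secondary: 46B15, 46B07}

\begin{abstract}
A basic sequence in a Banach lattice is uo-bibasic if the expansion of every vector in its closed span is unbounded order convergent. This is a lattice version of a system of almost everywhere convergence. Such sequences are known to exist in every closed infinite-dimensional subspace of an order continuous Banach lattice. We show that this fails for general Banach lattices, even separable ones. In fact, every Banach space with non-trivial type is isometric to a subspace of a Banach lattice in which no basic sequence is uo-bibasic. The same holds for subspaces of order continuous Banach lattices with non-trivial convexity. We deduce that a subspace of $L_1$ admits such an embedding iff it does not contain $\ell_1$.
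\end{abstract}

\maketitle

\section{Introduction}

Let $(y_n)$ be a sequence in a Banach lattice $X$. It is \term{order convergent} to $y$ if there is a net $z_\gamma\downarrow0$ in $X$ such that each $z_\gamma$ dominates a tail of $\bigl(\abs{y_n-y}\bigr)$. It is \term{uo-convergent} to $y$ if $\abs{y_n-y}\wedge u$ is order convergent to zero for each $u\in X_+$. In function spaces, the latter means convergence almost everywhere; see \cite{GTX}. A basic sequence $(x_k)$ in $X$ is \term{bibasic} if the expansion of every $x$ in the closed span $[x_k]$ converges to $x$ in order, and \term{uo-bibasic} if every such expansion uo-converges to $x$. The first notion originates in \cite{GKP} and the second in \cite{TT}.

Every infinite-dimensional Banach space contains a basic sequence, and one would like to know whether this remains true for the two lattice notions. Taylor and Troitsky \cite{TT} proved that every closed infinite-dimensional subspace of an order continuous Banach lattice contains a uo-bibasic sequence. They asked whether subspaces of Banach lattices always contain bibasic sequences. Oikhberg, Taylor, Tradacete, and Troitsky \cite[Section~7]{OTTT} showed that they need not: the canonical copy of $c_0$ in the free Banach lattice over $c_0$ has none. This leaves the weaker question, which to our knowledge has remained open: does every closed infinite-dimensional subspace of a Banach lattice contain a uo-bibasic sequence? The two notions do differ; for instance, the Haar basis of $L_1$ is uo-bibasic but not bibasic.

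We answer this question in the negative. We first show that the two notions agree on the generating subspace of a free Banach lattice. We then prove that this subspace contains no such sequences whenever it has non-trivial type, or is isomorphic to a subspace of an order continuous Banach lattice with non-trivial convexity. In particular, every separable uniformly convex space is isometric to a subspace of a separable Banach lattice with no uo-bibasic sequences. All spaces are real, and all subspaces are closed.

\section{Universally bibasic sequences}

We use the following characterization from \cite{TT}: a basic sequence $(x_k)$ in a Banach lattice is bibasic iff there is a constant $M$ such that
\begin{equation}\label{bibasis}
  \Bignorm{\bigvee_{n=1}^m\Bigabs{\sum_{k=1}^na_kx_k}}
  \le M\Bignorm{\sum_{k=1}^ma_kx_k}
\end{equation}
for all $m$ and all scalars $a_1,\dots,a_m$.

Let $E$ be a Banach space. For a positively homogeneous function $f\colon E^*\to\mathbb R$, put
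\begin{equation}\label{fblnorm}
  \norm{f}=\sup\Bigl\{\sum_{i=1}^r\abs{f(x_i^*)}\::\:
  r\in\mathbb N,\ \sup_{x\in B_E}\sum_{i=1}^r\abs{x_i^*(x)}\le1\Bigr\}.
\end{equation}
The functions of finite norm form a Banach lattice under pointwise operations. The \term{free Banach lattice} $\FBL[E]$ is its closed sublattice generated by the evaluations $\delta_x(x^*)=x^*(x)$, where $x\in E$. It was shown in \cite{ART} that $x\mapsto\delta_x$ is a linear isometry, and that for every operator $T$ from $E$ to a Banach lattice $X$ there is a lattice homomorphism $\widehat T\colon\FBL[E]\to X$ with $\widehat T\delta_x=Tx$ and $\norm{\widehat T}=\norm{T}$. If $E$ is separable, then so is $\FBL[E]$.

For $z_1,\dots,z_m\in E$, we write
\begin{displaymath}
  \beta_E(z_1,\dots,z_m)
  =\Bignorm{\bigvee_{n=1}^m\abs{\delta_{z_1+\dots+z_n}}}_{\FBL[E]}.
\end{displaymath}
We call a basic sequence $(x_k)$ \term{universally bibasic} in $E$ if $(\delta_{x_k})$ satisfies \eqref{bibasis} in $\FBL[E]$ for some $M$.

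\begin{lemma}\label{basic}
\begin{enumerate}
\item\label{b:semi} $\beta_E$ is a seminorm on $E^m$, and $\beta_E(z_1,\dots,z_m)\le\sum_k\norm{z_k}$.
\item\label{b:op} $\beta_F(Tz_1,\dots,Tz_m)\le\norm{T}\beta_E(z_1,\dots,z_m)$ for every operator $T\colon E\to F$.
\item\label{b:block} If $(x_k)$ is universally bibasic in $E$ with constant $M$, and $z_1,\dots,z_m$ are successive blocks of $(x_k)$, then
$\beta_E(z_1,\dots,z_m)\le M\norm{z_1+\dots+z_m}$.
\item\label{b:iso} If $(x_k)$ is universally bibasic in $E$ and $T\colon E\to F$ restricts to an isomorphism on $[x_k]$, then $(Tx_k)$ is universally bibasic in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{b:semi} follows from the triangle inequality. For \eqref{b:op}, extend the operator $x\mapsto\delta_{Tx}$ to a lattice homomorphism from $\FBL[E]$ to $\FBL[F]$. For \eqref{b:block}, note that every vector $z_1+\dots+z_n$ is a partial sum of the expansion of $z_1+\dots+z_m$. Finally, \eqref{b:iso} follows from \eqref{b:op}.
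\end{proof}

\begin{example}\label{ell1}
By Lemma~\ref{basic}\eqref{b:semi}, a sequence equivalent to the unit vector basis of $\ell_1$ is universally bibasic in every space which contains it.
\end{example}

The next lemma supplies our basic obstruction. Fix $N\in\mathbb N$, and let $\mathcal D_N$ be the set of the $2^N-1$ dyadic intervals in $[0,1]$ of lengths $1,2^{-1},\dots,2^{-N+1}$. Then $\sum_{I\in\mathcal D_N}\abs{I}=N$. For $I\in\mathcal D_N$, let $t_I$ be its midpoint, $I^-$ and $I^+$ its left and right halves, and $h_I=\chi_{I^-}-\chi_{I^+}$. Put
\begin{displaymath}
  \mathcal B_N=\Bigl\{\sum_{I\in\mathcal D_N}\varepsilon_Ih_I\::\:\varepsilon_I=\pm1\Bigr\}.
\end{displaymath}
Grouping the intervals by length, we can write each $b\in\mathcal B_N$ as a sum of $N$ martingale differences with values $\pm1$, that is, of $N$ independent symmetric signs. Let $\lambda$ denote Lebesgue measure. The inequalities of Hoeffding and Khintchine give
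\begin{equation}\label{tail}
  \lambda\{\abs{b}>t\}\le2e^{-t^2/2N}
  \quad\text{and}\quad
  \norm{b}_{L_r}\le\sqrt{rN}
\end{equation}
for all $b\in\mathcal B_N$, $t>0$, and $1\le r<\infty$.

\begin{lemma}\label{haar}
Let $1<s<\infty$ and $s'=s/(s-1)$. Suppose that $J_1,\dots,J_m$ are consecutive intervals, possibly degenerate, which partition $[0,1]$ and have lengths at most $2^{-N-1}$. Then
\begin{displaymath}
  \beta_{L_s[0,1]}(\chi_{J_1},\dots,\chi_{J_m})\ge\tfrac14\sqrt{N/s'}.
\end{displaymath}
\end{lemma}

\begin{proof}
View each $h_I$ as a functional on $L_s[0,1]$. By \eqref{tail},
\begin{displaymath}
  \sup_{\norm{f}_{L_s}\le1}\sum_{I\in\mathcal D_N}\Bigabs{\int h_If}
  =\max_{b\in\mathcal B_N}\norm{b}_{L_{s'}}\le\sqrt{s'N}.
\end{displaymath}
For every $I\in\mathcal D_N$, some partial sum of $(\chi_{J_k})$ equals $\chi_{[0,t]}$ with $\abs{t-t_I}\le2^{-N-1}\le\abs{I}/4$. For this $t$ we have $\int_0^th_I\ge\abs{I}/4$. These lower bounds add up to $N/4$, and it remains to apply \eqref{fblnorm}.
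\end{proof}

\begin{remark}
Lemma~\ref{haar} is a dyadic form of the unboundedness of the main triangle projection, which is due to Kwapie\'n and Pe{\l}czy\'nski \cite{KwP}. The connection between that projection and bibasic sequences was used in \cite[Section~7]{OTTT}.
\end{remark}

\section{Uo-convergence in free Banach lattices}

In general, uo-convergence implies no norm estimates, because the truncation by $u$ discards the large values. We now show that the situation is different for sequences of generators in $\FBL[E]$. We start with a change of density.

\begin{lemma}\label{flat}
Let $A$ be a finite subset of $E$ with $\bignorm{\bigvee_{y\in A}\abs{\delta_y}}>C>0$. Then there are a probability measure $\mu$ on a finite set and a contraction $U\colon E\to L_1(\mu)$ such that $\bigvee_{y\in A}\abs{Uy}\ge C\one$.
\end{lemma}

\begin{proof}
By \eqref{fblnorm}, there are $x_1^*,\dots,x_r^*$ such that $\sum_i\abs{x_i^*(x)}\le\norm{x}$ for all $x$, while the numbers $c_i=\max_{y\in A}\abs{x_i^*(y)}$ have sum $c>C$. We may discard those $i$ for which $c_i=0$. Put $\mu\{i\}=c_i/c$ and $(Ux)(i)=x_i^*(x)/\mu\{i\}$. Then $U$ is a contraction and $\bigvee_{y\in A}\abs{Uy}=c\one$.
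\end{proof}

\begin{lemma}\label{cont}
Let $x^*\in E^*$. Suppose that $\mu_j$ are probability measures and $U_j\colon E\to L_1(\mu_j)$ are operators with $\norm{U_j}\to0$. Put $T_jx=x^*(x)\one+U_jx$. Then
\begin{math}
  \bignorm{\widehat T_jf-f(x^*)\one}_{L_1(\mu_j)}\to0
\end{math}
for every $f\in\FBL[E]$.
\end{lemma}

\begin{proof}
The vectors $f$ with this property form a linear subspace which contains every $\delta_x$. It is a sublattice because
\begin{displaymath}
  \Bigabs{\widehat T_j\abs{f}-\abs{f}(x^*)\one}\le\Bigabs{\widehat T_jf-f(x^*)\one}.
\end{displaymath}
It is closed because the operators $\widehat T_j$ are uniformly bounded and $\abs{f(x^*)}\le\norm{x^*}\norm{f}$. Hence it is all of $\FBL[E]$.
\end{proof}

\begin{proposition}\label{full}
Let $(y_n)$ be a bounded sequence in $E$ such that
\begin{math}
  \sup_m\bignorm{\bigvee_{n=1}^m\abs{\delta_{y_n}}}=\infty.
\end{math}
Then
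\begin{displaymath}
  \sup_{n\ge n_0}\bigl(\abs{\delta_{y_n}}\wedge u\bigr)=u
\end{displaymath}
in $\FBL[E]$ for every $n_0$ and every $u\in\FBL[E]_+$. In particular, $(\delta_{y_n})$ is not uo-null.
\end{proposition}

\begin{proof}
Suppose that $z\ge\abs{\delta_{y_n}}\wedge u$ for all $n\ge n_0$. Fix $x^*\in E^*$; we have to show that $z(x^*)\ge u(x^*)$.

Deleting finitely many terms does not affect the hypothesis. So Lemma~\ref{flat}, applied with $C=j^2$ and followed by division by $j$, yields integers $m_j$, probability measures $\mu_j$, and operators $U_j\colon E\to L_1(\mu_j)$ with
\begin{displaymath}
  \norm{U_j}\le\frac1j
  \quad\text{and}\quad
  \bigvee_{n=n_0}^{m_j}\abs{U_jy_n}\ge j\one.
\end{displaymath}
Define $T_j$ as in Lemma~\ref{cont}. If $j\ge u(x^*)+\sup_n\abs{x^*(y_n)}$, then
\begin{displaymath}
  \widehat T_jz
  \ge\Bigl(\bigvee_{n=n_0}^{m_j}\abs{T_jy_n}\Bigr)\wedge\widehat T_ju
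  \ge\bigl(u(x^*)\one\bigr)\wedge\widehat T_ju.
\end{displaymath}
Integrate with respect to $\mu_j$ and let $j\to\infty$. By Lemma~\ref{cont}, the left-hand side tends to $z(x^*)$ and the right-hand side to $u(x^*)$. Thus, $z\ge u$.

If $(\delta_{y_n})$ were uo-null, there would be a net $z_\gamma\downarrow0$ each of whose terms dominates a tail of $\bigl(\abs{\delta_{y_n}}\wedge u\bigr)$. Then $z_\gamma\ge u$ for all $\gamma$, which is impossible when $u\ne0$.
\end{proof}

\begin{theorem}\label{equiv}
For a basic sequence $(x_k)$ in a Banach space $E$, the following are equivalent:
\begin{enumerate}
\item\label{e:univ} $(x_k)$ is universally bibasic in $E$;
\item\label{e:bib} $(Tx_k)$ is bibasic for every isomorphic embedding $T$ of $E$ into a Banach lattice;
\item\label{e:uo} $(Tx_k)$ is uo-bibasic for every such $T$;
\item\label{e:free} $(\delta_{x_k})$ is uo-bibasic in $\FBL[E]$.
\end{enumerate}
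\end{theorem}

\begin{proof}
\eqref{e:univ}$\Rightarrow$\eqref{e:bib} Applying $\widehat T$, we see that $(Tx_k)$ satisfies \eqref{bibasis} with constant $M\norm{T}\norm{T^{-1}}$. The implications \eqref{e:bib}$\Rightarrow$\eqref{e:uo}$\Rightarrow$\eqref{e:free} are clear.

\eqref{e:free}$\Rightarrow$\eqref{e:univ} Let $(P_n)$ be the basis projections on $[x_k]$, and consider the continuous seminorms
\begin{math}
  \rho_m(x)=\bignorm{\bigvee_{n=1}^m\abs{\delta_{P_nx}}}.
\end{math}
Fix $x\in[x_k]$. The sequence $y_n=x-P_nx$ is bounded and $(\delta_{y_n})$ is uo-null. Since $\abs{\delta_{P_nx}}\le\abs{\delta_x}+\abs{\delta_{y_n}}$, Proposition~\ref{full} yields $\sup_m\rho_m(x)<\infty$. By the Uniform Boundedness Principle, there is $M$ such that $\rho_m(x)\le M\norm{x}$ for all $m$ and $x$. This is \eqref{bibasis} for $(\delta_{x_k})$.
\end{proof}

\begin{remark}
If $(x_k)$ is not universally bibasic, then $\sup_m\rho_m(x)=\infty$ for all $x$ in a dense $G_\delta$ subset of $[x_k]$. So the conclusion of Proposition~\ref{full} holds for the remainders of a generic expansion.
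\end{remark}

\section{Spaces with non-trivial type}

By Theorem~\ref{equiv}, it remains to find spaces with no universally bibasic sequences. To use Lemma~\ref{haar} directly, we would need an operator, defined on the whole space, which maps blocks of a given basic sequence to characteristic functions. The difficulty is that these blocks need not span well complemented subspaces. We will instead construct random functionals which play the role of the functions $h_I$.

We need several classical results. Krivine's Theorem \cite{Krivine,Lemberg} asserts that for every basic sequence there is $p\in[1,\infty]$ such that, for each $m$, some $m$ successive blocks of it are $2$-equivalent to the unit vector basis of $\ell_p^m$. If the space has non-trivial type, then $1<p<\infty$.

Suppose that $E$ has non-trivial type. Then so does $E^*$. In particular, $E^*$ has cotype $q$ for some $2\le q<\infty$, and Gaussian averages in $E^*$ are dominated by a fixed multiple of the corresponding Rademacher averages. By Pisier's Theorem \cite{Pisier:82}, $E^*$ is also K-convex, that is, the Rademacher projections on $L_2\bigl(\{-1,1\}^m;E^*\bigr)$ are bounded uniformly in $m$. See \cite[Chapters~12 and~13]{DJT} for these facts.

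Let $g=(g_1,\dots,g_m)$ be a standard Gaussian vector in $\ell_2^m$. For an operator $S\colon\ell_2^m\to E^*$, put $\ell(S)=\Ex\norm{Sg}$. Jensen's inequality gives $\ell(SP)\le\ell(S)$ for every orthogonal projection $P$.

\begin{lemma}\label{cotype}
Suppose that $E^*$ has cotype $q<\infty$. There is a constant $C$ such that
\begin{math}
  \sum_i\ell(SP_i)^q\le C^q\ell(S)^q
\end{math}
whenever $S\colon\ell_2^m\to E^*$ and $(P_i)$ are orthogonal projections with mutually orthogonal ranges.
\end{lemma}

\begin{proof}
The vectors $\xi_i=SP_ig$ are independent and symmetric. Let $(\varepsilon_i)$ be independent random signs, independent of $g$. Then
\begin{displaymath}
  \Bigl(\sum_i\bigl(\Ex\norm{\xi_i}\bigr)^q\Bigr)^{\frac1q}
  \le\Ex\Bigl(\sum_i\norm{\xi_i}^q\Bigr)^{\frac1q}
  \le C\,\Ex\Bignorm{\sum_i\varepsilon_i\xi_i}
  \le C\ell(S),
\end{displaymath}
where $C$ is the cotype constant with respect to first moments.
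\end{proof}

\begin{theorem}\label{type}
A Banach space with non-trivial type contains no universally bibasic sequences.
\end{theorem}

\begin{proof}
Suppose that $(x_k)$ is universally bibasic in such a space $E$, with constant $M$. Let $p$ be its exponent from Krivine's Theorem, and let $q$ and $C$ be as above. Fix $N$ and put $L=2^N$. Let $m=2Lr$, where $r$ is a large integer to be chosen later. There are successive blocks $z_1,\dots,z_m$ of $(x_k)$ such that the operator $Za=\sum_ka_kz_k$ satisfies
\begin{equation}\label{kriv}
  \Bigl(\frac1m\sum_{k=1}^m\abs{a_k}^p\Bigr)^{\frac1p}
  \le\norm{Za}
  \le2\Bigl(\frac1m\sum_{k=1}^m\abs{a_k}^p\Bigr)^{\frac1p}.
\end{equation}

We first construct biorthogonal functionals on $E$. By \eqref{kriv} and the Hahn--Banach Theorem, for each $\sigma\in\{-1,1\}^m$ there is $f_\sigma\in B_{E^*}$ with $f_\sigma(z_k)=\sigma_k/m$ for all $k$. Define $R\colon\ell_2^m\to E^*$ by $Re_k=2^{-m}\sum_\sigma\sigma_kf_\sigma$. Then
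\begin{equation}\label{biorth}
  (Ra)(Za')=\frac1m\langle a,a'\rangle
  \quad\text{for all }a,a'\in\ell_2^m.
\end{equation}
The function $\sigma\mapsto R\sigma$ is the Rademacher projection of $\sigma\mapsto f_\sigma$. Hence K-convexity and the comparison of Gaussian and Rademacher averages give $\ell(R)\le K$, where $K$ depends only on $E$. Put $B=CK$.

Next, we remove the directions in which $R$ is large. Let $\tau=2^{-L}/N$, and take a maximal orthonormal family $v_1,\dots,v_\nu$ with $\norm{Rv_i}\ge\tau$. Apply Lemma~\ref{cotype} to the projections onto these vectors. Since $\Ex\abs{g_1}\ge\frac12$, we get $\nu\le(2B/\tau)^q$, and this bound does not depend on $r$. We may therefore fix $r$ so large that
\begin{equation}\label{rank}
  \frac{L\nu}{m}\le\frac18.
\end{equation}
Let $Q$ be the orthogonal projection onto $\{v_1,\dots,v_\nu\}^\perp$, and put $S=RQ$. Then $\norm{S}\le\tau$ by maximality, and $\ell(S)\le K$.

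We also remove the sets of coordinates on which $S$ is large. For $A\subseteq\{1,\dots,m\}$, let $P_A$ be the coordinate projection. Take a maximal disjoint family of non-empty sets $A$ with $\ell(SP_A)^q>2B^q\abs{A}/m$. By Lemma~\ref{cotype}, their union has at most $m/2$ elements. Its complement $\Omega$ has at least $Lr$ elements, and
\begin{equation}\label{spread}
  \ell(SP_A)\le B\Bigl(\frac{2\abs{A}}{m}\Bigr)^{\frac1q}
  \quad\text{for all }A\subseteq\Omega.
\end{equation}
Choose successive subsets $G_1<\dots<G_L$ of $\Omega$ with $r$ elements each. Suppose that $b$ is a function on $[0,1]$ which takes a constant value $b_j$ on $\bigl(\frac{j-1}L,\frac jL\bigr)$ for each $j$. We associate with it the diagonal operator $D_b=\sum_jb_jP_{G_j}$. For $b\in\mathcal B_N$, the symmetry of $g$, \eqref{spread}, and \eqref{tail} give
\begin{multline}\label{mean}
  \ell(SD_b)=\ell(SD_{\abs{b}})
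  \le\int_0^\infty\ell\bigl(SD_{\chi_{\{\abs{b}>t\}}}\bigr)\,dt\\
  \le B\int_0^\infty\lambda\{\abs{b}>t\}^{\frac1q}\,dt
  \le2B\sqrt{qN}.
\end{multline}

Now define random functionals and random vectors by
\begin{displaymath}
  x_I^*=SD_{h_I}g\quad(I\in\mathcal D_N),\qquad
  y_t=ZD_{\chi_{[0,t]}}g\quad\bigl(t=\tfrac1L,\tfrac2L,\dots,1\bigr).
\end{displaymath}
Put
\begin{displaymath}
  W=\sup_{x\in B_E}\sum_{I\in\mathcal D_N}\abs{x_I^*(x)}
   =\max_{b\in\mathcal B_N}\norm{SD_bg}.
\end{displaymath}
The vectors $y_t$ are the partial sums of the successive blocks $ZP_{G_j}g$. By \eqref{fblnorm} and Lemma~\ref{basic}\eqref{b:block}, for every value of $g$ we have
\begin{equation}\label{main}
  \sum_{I\in\mathcal D_N}x_I^*(y_{t_I})\le MW\norm{y_1}.
\end{equation}
We will compare the expectations of the two sides.

For $b\in\mathcal B_N$, the function $g\mapsto\norm{SD_bg}$ has Lipschitz constant at most $\tau\norm{b}_\infty\le2^{-L}$. By the Gaussian Poincar\'e inequality, its standard deviation is at most $2^{-L}$. As $\mathcal B_N$ has fewer than $2^L$ elements, \eqref{mean} yields
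\begin{math}
  (\Ex W^2)^{1/2}\le2B\sqrt{qN}+1.
\end{math}
By \eqref{kriv},
\begin{math}
  \bigl(\Ex\norm{y_1}^2\bigr)^{1/2}\le2\norm{g_1}_{L_{p\vee2}}\le2\sqrt p.
\end{math}
Hence the expectation of the right-hand side of \eqref{main} is at most $2M\sqrt p\,\bigl(2B\sqrt{qN}+1\bigr)$.

On the other hand, $h_I\chi_{[0,t_I]}=\chi_{I^-}$, and $D_{\chi_{I^-}}$ is a coordinate projection of rank $m\abs{I}/4$. It follows from \eqref{biorth} that
\begin{displaymath}
  \Ex\,x_I^*(y_{t_I})
  =\frac1m\Ex\bigl\langle QD_{h_I}g,D_{\chi_{[0,t_I]}}g\bigr\rangle
  =\frac1m\tr\bigl(QD_{\chi_{I^-}}\bigr)
  \ge\frac{\abs{I}}4-\frac\nu m.
\end{displaymath}
Summing over $I$ and using \eqref{rank}, we arrive at
\begin{displaymath}
  \frac N4-\frac18\le2M\sqrt p\,\bigl(2B\sqrt{qN}+1\bigr).
\end{displaymath}
None of $M$, $p$, $q$, and $B$ depends on $N$, so this fails for large $N$.
\end{proof}

\begin{remark}
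Using K-convexity to control the Gaussian average of biorthogonal functionals is an idea of Figiel and Tomczak-Jaegermann \cite{FT}. The exhaustion leading to \eqref{spread} is familiar from factorization theorems of Nikishin type; cf.\ \cite{Pisier:86}.
\end{remark}

Combining Theorems~\ref{equiv} and~\ref{type}, we answer the question from the introduction.

\begin{corollary}\label{answer}
If $E$ has non-trivial type, then its canonical copy in $\FBL[E]$ contains no uo-bibasic sequences. In particular, there is a separable Banach lattice with a subspace which is isometric to $\ell_2$ and contains no uo-bibasic sequences.
\end{corollary}

\section{Almost disjoint blocks}

For subspaces of order continuous Banach lattices, non-trivial type may be replaced with non-trivial convexity. This covers spaces such as $c_0(\ell_2)$ and $\bigl(\bigoplus_n\ell_\infty^n\bigr)_{\ell_2}$, which have no finite cotype.

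Let $Y$ be an order continuous Banach lattice with a weak unit. We represent it as an ideal with $L_\infty(\mu)\subseteq Y\subseteq L_1(\mu)$, where $\mu$ is a probability measure; see \cite[Theorem~1.b.14]{LT}. We use the disjointification method of Kadec and Pe{\l}czy\'nski \cite{KP} in the following form, which is a combination of Theorems~3.2 and~4.6 in \cite{DOT}.

\begin{lemma}[\cite{DOT}]\label{disj}
If a sequence $(z_k)$ in $Y$ converges to zero in measure, then there are a subsequence $(z_{k_i})$ and a disjoint sequence $(d_i)$ in $Y$ with $\norm{z_{k_i}-d_i}\to0$.
\end{lemma}

Suppose, in addition, that $Y$ is $s$-convex with constant one, where $1<s<\infty$. Then $\bigl\{f\::\:\abs{f}^{1/s}\in Y\bigr\}$, normed by $\bignorm{\abs{f}^{1/s}}^s$, is an order continuous Banach lattice with a weak unit; see \cite[Section~1.d]{LT}. Its functionals are given by integration, and one of them is strictly positive. Consider the convex set
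\begin{displaymath}
  \mathcal W=\Bigl\{w\in L_1(\mu)_+\::\:\int\abs{y}^sw\,d\mu\le\norm{y}^s\text{ for all }y\in Y\Bigr\}.
\end{displaymath}
It follows that $\mathcal W$ contains an a.e.\ strictly positive function, and that for every $y\in Y$ there is $w\in\mathcal W$ with $\int\abs{y}^sw\,d\mu=\norm{y}^s$.

\begin{lemma}\label{disj-beta}
Let $Y$ be as above, and let $(d_k)$ be a disjoint sequence in $Y$ with $\frac12\le\norm{d_k}\le2$. Then
\begin{displaymath}
  \frac{\beta_Y(d_1,\dots,d_m)}{\norm{d_1+\dots+d_m}}\to\infty.
\end{displaymath}
\end{lemma}

\begin{proof}
The sequence $\alpha_m=\norm{d_1+\dots+d_m}$ is non-decreasing. For every $m$, we will choose $w\in\mathcal W$ so that the numbers $c_k=\int\abs{d_k}^sw\,d\mu$ and $c=c_1+\dots+c_m$ satisfy
\begin{equation}\label{weights}
  c^{1/s}\ge\kappa\alpha_m
  \quad\text{and}\quad
  \max_{k\le m}\frac{c_k}{c}\to0\ \text{ as }m\to\infty,
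\end{equation}
where $\kappa>0$ does not depend on $m$. If $\alpha_m\to\infty$, choose $w$ with $c=\alpha_m^s$, and note that $c_k\le2^s$. If $(\alpha_m)$ is bounded, choose $w_k\in\mathcal W$ which vanishes off the support $A_k$ of $d_k$ and satisfies $\int\abs{d_k}^sw_k\,d\mu=2^{-s}$. Then $w=\frac1m\sum_{k\le m}w_k$ gives $c=2^{-s}$ and $c_k/c=1/m$.

Partition $[0,1]$ into consecutive intervals $J_1,\dots,J_m$ of lengths $c_k/c$. Define $V\colon Y\to L_s[0,1]$ by
\begin{displaymath}
  Vy=\sum_{k\le m,\ c_k>0}\frac1{c_k}
  \Bigl(\int y\,\abs{d_k}^{s-1}\operatorname{sign}(d_k)\,w\,d\mu\Bigr)\chi_{J_k}.
\end{displaymath}
Then $Vd_k=\chi_{J_k}$ for all $k\le m$. H\"older's inequality gives
\begin{displaymath}
  \norm{Vy}^s\le\frac1c\sum_{k\le m}\int_{A_k}\abs{y}^sw\,d\mu\le\frac{\norm{y}^s}{c}.
\end{displaymath}
By Lemma~\ref{basic}\eqref{b:op} and \eqref{weights},
\begin{displaymath}
  \beta_Y(d_1,\dots,d_m)\ge\kappa\alpha_m\,\beta_{L_s[0,1]}(\chi_{J_1},\dots,\chi_{J_m}).
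\end{displaymath}
The last factor tends to infinity by Lemma~\ref{haar}.
\end{proof}

\begin{theorem}\label{lattice}
Let $Y$ be an order continuous Banach lattice which is $s$-convex for some $s>1$, and let $E$ be a subspace of $Y$. Then the canonical copy of $E$ in $\FBL[E]$ contains no uo-bibasic sequences.
\end{theorem}

\begin{proof}
Otherwise, Theorem~\ref{equiv} yields a normalized universally bibasic sequence $(x_k)$ in $E$. The band generated by $\sum_k2^{-k}\abs{x_k}$ in $Y$ is a projection band, and its band projection fixes every $x_k$. By Lemma~\ref{basic}\eqref{b:iso}, we may therefore assume that $E=Y$ and that $Y$ has a weak unit. We may also assume that $s<\infty$ and, after a renorming \cite[Proposition~1.d.8]{LT}, that the $s$-convexity constant is one. Fix an a.e.\ strictly positive $w_0\in\mathcal W$, and let $T\colon Y\to L_s(w_0\,d\mu)$ be the inclusion.

If $T$ were an isomorphism on $[x_k]_{k\ge n}$ for some $n$, then $(Tx_k)_{k\ge n}$ would be universally bibasic in $L_s(w_0\,d\mu)$, contrary to Theorem~\ref{type}. Hence there is a normalized block sequence $(z_k)$ of $(x_k)$ with $\norm{Tz_k}\to0$. It converges to zero in $\mu$-measure. By Lemma~\ref{disj}, after passing to a subsequence, we find a disjoint sequence $(d_k)$ with $\sum_k\norm{z_k-d_k}\le\frac12$. In particular, $\frac12\le\norm{d_k}\le2$. Lemma~\ref{basic} now gives
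\begin{displaymath}
  \beta_Y(d_1,\dots,d_m)
  \le M\norm{z_1+\dots+z_m}+\tfrac12
  \le(2M+1)\norm{d_1+\dots+d_m}
\end{displaymath}
for all $m$, where $M$ is the constant of $(x_k)$. This contradicts Lemma~\ref{disj-beta}.
\end{proof}

\begin{remark}
Neither assumption on $Y$ may be omitted. The lattice $\ell_1$ is order continuous and $C[0,1]$ is $s$-convex for every $s$, yet both contain universally bibasic sequences by Example~\ref{ell1}.
\end{remark}

\section{When can uo-bibasic sequences be avoided?}

Let us say that a Banach space $E$ \term{avoids uo-bibasic sequences} if it is isomorphic to a subspace of a Banach lattice such that this subspace contains none. By Theorem~\ref{equiv}, this happens iff $E$ has no universally bibasic sequences. In that case the embedding may be chosen isometric, and the lattice may be chosen separable when $E$ is separable.

\begin{corollary}\label{L1}
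An infinite-dimensional subspace of $L_p(\mu)$, where $1\le p<\infty$, avoids uo-bibasic sequences iff it contains no isomorphic copy of $\ell_1$.
\end{corollary}

\begin{proof}
Necessity follows from Example~\ref{ell1}. For $p>1$, sufficiency follows from Theorem~\ref{type}. A subspace of $L_1(\mu)$ with no copy of $\ell_1$ is reflexive by \cite{KP}, so it has non-trivial type by \cite{Rosenthal}, and Theorem~\ref{type} applies again.
\end{proof}

The next result shows that Theorem~\ref{type} is optimal among conditions which pass to finitely representable spaces.

\begin{corollary}
For a Banach space $E$, the following are equivalent:
\begin{enumerate}
\item\label{c:type} $E$ has non-trivial type;
\item\label{c:fr} every Banach space which is finitely representable in $E$ avoids uo-bibasic sequences.
\end{enumerate}
\end{corollary}

\begin{proof}
Type passes to finitely representable spaces, so \eqref{c:type} implies \eqref{c:fr} by Theorem~\ref{type}. If \eqref{c:type} fails, then $\ell_1$ is finitely representable in $E$; see \cite[Chapter~13]{DJT}. Now use Example~\ref{ell1}.
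\end{proof}

\begin{example}
Corollary~\ref{L1} does not extend to all Banach spaces. By \cite{FOS}, there is an $\mathcal L_\infty$-space $E$ with separable dual which contains a sequence $(x_k)$ equivalent to the unit vector basis of $\ell_2$. Clearly, $E$ contains no copy of $\ell_1$. By Grothendieck's Theorem \cite[Chapter~3]{DJT}, the $2$-summing norm of every operator $T\colon E\to\ell_1^r$ is at most a fixed multiple of $\norm{T}$. Hence there is a constant $C$ such that
\begin{displaymath}
  \sum_k\abs{a_k}\norm{Tx_k}
  \le\Bigl(\sum_ka_k^2\Bigr)^{\frac12}\Bigl(\sum_k\norm{Tx_k}^2\Bigr)^{\frac12}
  \le C\norm{T}\Bignorm{\sum_ka_kx_k}
\end{displaymath}
for all such $T$ and all finitely supported $(a_k)$. By \eqref{fblnorm}, the sequence $(x_k)$ is universally bibasic in $E$; cf.\ \cite[Section~7]{OTTT}. By Theorem~\ref{type}, it is not universally bibasic in its own closed span.
\end{example}

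We do not know whether there is a reflexive example of this kind.

\begin{question}
Does every reflexive Banach space avoid uo-bibasic sequences?
\end{question}

\begin{thebibliography}{OTTT}

\bibitem[ART]{ART}
A.~Avil\'es, J.~Rodr\'iguez, and P.~Tradacete,
The free Banach lattice generated by a Banach space,
\emph{J. Funct. Anal.} 274 (2018), 2955--2977.

\bibitem[DOT]{DOT}
Y.~Deng, M.~O'Brien, and V.G.~Troitsky,
Unbounded norm convergence in Banach lattices,
\emph{Positivity} 21 (2017), 963--974.

\bibitem[DJT]{DJT}
J.~Diestel, H.~Jarchow, and A.~Tonge,
\emph{Absolutely summing operators},
Cambridge University Press, 1995.

\bibitem[FT]{FT}
T.~Figiel and N.~Tomczak-Jaegermann,
Projections onto Hilbertian subspaces of Banach spaces,
\emph{Israel J. Math.} 33 (1979), 155--171.

\bibitem[FOS]{FOS}
D.~Freeman, E.~Odell, and Th.~Schlumprecht,
The universality of $\ell_1$ as a dual space,
\emph{Math. Ann.} 351 (2011), 149--186.

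\bibitem[GTX]{GTX}
N.~Gao, V.G.~Troitsky, and F.~Xanthos,
Uo-convergence and its applications to Ces\`aro means in Banach lattices,
\emph{Israel J. Math.} 220 (2017), 649--689.

\bibitem[GKP]{GKP}
A.~Gumenchuk, O.~Karlova, and M.~Popov,
Order Schauder bases in Banach lattices,
\emph{J. Funct. Anal.} 269 (2015), 536--550.

\bibitem[KaP]{KP}
M.I.~Kadec and A.~Pe{\l}czy\'nski,
Bases, lacunary sequences and complemented subspaces in the spaces $L_p$,
\emph{Studia Math.} 21 (1962), 161--176.

\bibitem[Kr]{Krivine}
J.-L.~Krivine,
Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es,
\emph{Ann. of Math.} 104 (1976), 1--29.

\bibitem[KwP]{KwP}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski,
The main triangle projection in matrix spaces and its applications,
\emph{Studia Math.} 34 (1970), 43--68.

\bibitem[Le]{Lemberg}
H.~Lemberg,
Nouvelle d\'emonstration d'un th\'eor\`eme de J.-L.~Krivine sur la finie repr\'esentation de $\ell_p$ dans un espace de Banach,
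\emph{Israel J. Math.} 39 (1981), 341--348.

\bibitem[LT]{LT}
J.~Lindenstrauss and L.~Tzafriri,
\emph{Classical Banach spaces II},
Springer, 1979.

\bibitem[OTTT]{OTTT}
T.~Oikhberg, M.A.~Taylor, P.~Tradacete, and V.G.~Troitsky,
Free Banach lattices,
arXiv:2210.00614.

\bibitem[P1]{Pisier:82}
G.~Pisier,
Holomorphic semi-groups and the geometry of Banach spaces,
\emph{Ann. of Math.} 115 (1982), 375--392.

\bibitem[P2]{Pisier:86}
G.~Pisier,
Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations,
\emph{Math. Ann.} 276 (1986), 105--136.

\bibitem[R]{Rosenthal}
H.P.~Rosenthal,
On subspaces of $L^p$,
\emph{Ann. of Math.} 97 (1973), 344--373.

\bibitem[TT]{TT}
M.A.~Taylor and V.G.~Troitsky,
Bibasic sequences in Banach lattices,
\emph{J. Funct. Anal.} 278 (2020), 108448.

\end{thebibliography}

\end{document}
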